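\documentclass[leqno]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Ani}{\mathbf{Ani}}
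\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\spine}{\mathrm{sp}}
\DeclareMathOperator*{\colim}{colim}

\title{\Large Bipartite trees and pushouts of enriched $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the objects of operations in an arbitrary pushout of enriched $\infty$-operads, using a filtration whose cells are indexed by bipartite trees. If one of the two maps is fully faithful, we show that its pushout is fully faithful and write every object of operations as a finite colimit of coends. For $\infty$-categories, this recovers a theorem of Haine, Ramzi, and Steinebrunner. We give an application to pushouts along Dwyer maps of operads.
\end{abstract}

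\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

An operation in a pushout of operads is a composite of operations from the two factors, and it usually has many such presentations. For $\infty$-operads, the relations between these presentations create higher homotopy, which makes the operations of the pushout hard to identify.

For $\infty$-categories, Haine, Ramzi, and Steinebrunner give a complete answer when one of the two functors is fully faithful \cite[Theorem 0.1]{HRS}. Its pushout is again fully faithful, and each remaining mapping anima is a coend or a pushout of coends. In this article, we extend their theorem in three respects at once. We allow operations of every arity, including zero; we allow enrichment in any presentably symmetric monoidal $\infty$-category $\V$; and we allow both maps to be arbitrary.

Throughout, we fix a pushout square of $\V$-enriched $\infty$-operads
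\[
\begin{tikzcd}
\A \ar[r,"g"] \ar[d,"f"'] & \Cc \ar[d,"\bar f"] \\
\B \ar[r,"\bar g"'] & \D .
\end{tikzcd}
\]
Every color of $\D$ comes from $\B$ or from $\Cc$. So let $x=(x_1,\dots,x_n;x_0)$ be a list in which each entry is specified as a color of $\B$ or as a color of $\Cc$. Our goal is to compute the object of operations $\D(x)\in\V$.

An \emph{$x$-tree} is a rooted tree with leaves $x_1,\dots,x_n$ and root edge $x_0$, whose vertices are labeled by $\A$, $\B$, or $\Cc$, such that each $x_i$ is attached to a vertex labeled by the operad it comes from. It is \emph{bipartite} if every inner edge joins a $\B$-vertex to a $\Cc$-vertex. To an $x$-tree $\tau$ we associate the coend
\[
Z(\tau)=\int^{(a_e)}\ \bigotimes_{v}\X_v(x_v).
\]
Here there is one variable $a_e$ in the underlying enriched $\infty$-category of $\A$ for each inner edge $e$, the operad $\X_v$ is the label of $v$, and $x_v$ is the list of colors around $v$.

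\begin{theorem}[Theorem \ref{thm:filtration} and Propositions \ref{prop:LB} and \ref{prop:LC}]\label{intro:general}
The object $\D(x)$ is the colimit of a filtration $(F_d)$ indexed by $\mathbb N\times\mathbb N$ in lexicographic order, with $F_{(0,0)}=\varnothing$. For each $d=(b,c)$ there is a pushout square
\[
\begin{tikzcd}
\coprod_\tau \partial Z(\tau)_{h\Aut(\tau)} \ar[r] \ar[d] & \colim_{d'<d}F_{d'} \ar[d] \\
\coprod_\tau Z(\tau)_{h\Aut(\tau)} \ar[r] & F_d ,
\end{tikzcd}
\]
where $\tau$ runs over the finitely many isomorphism classes of bipartite $x$-trees with $b$ vertices labeled $\B$ and $c$ vertices labeled $\Cc$. Furthermore:
\begin{enumerate}
\item The map $\partial Z(\tau)\to Z(\tau)$ is the coend of the pushout product of \emph{latching maps} $L_\B(x_v)\to\B(x_v)$ and $L_\Cc(x_v)\to\Cc(x_v)$, one for each vertex $v$.
\item The objects $L_\B$ depend only on $f$, the objects $L_\Cc$ depend only on $g$, and each is an explicit finite colimit of coends.
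\end{enumerate}
\end{theorem}

For fully faithful $f$ we obtain a closed formula. Call an $x$-tree \emph{reduced} if every $\B$-vertex carries one of the $x_i$, no $\A$-vertex is unary, no two $\Cc$-vertices are adjacent, and every inner edge has a leaf above it. The reduced $x$-trees form a finite poset $P(x)$, which depends only on $n$ and on which $x_i$ are in $\B$. Write $Z^\sharp$ for the variant of $Z$ in which the operations of $\A$ and $\B$ may have extra inputs, filled by nullary operations of $\Cc$ (see \S\ref{subsec:nullary}).

\begin{theorem}[Theorems \ref{thm:ff} and \ref{thm:finite}]\label{intro:ff}
Suppose that $f$ is fully faithful. Then $\bar f$ is fully faithful, and for every $x$ there is an equivalence
\[
\D(x)\simeq\colim_{\sigma\in P(x)}Z^\sharp(\sigma).
\]
If $g$ induces equivalences on nullary operations, then $Z^\sharp=Z$.
\end{theorem}

Already for $n=1$ one sees the formulas of \cite{HRS}. The poset $P(x)$ is then a point unless both colors are in $\B$, in which case it is the span of linear trees
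\[
[\B]\longleftarrow[\B\,\B]\longrightarrow[\B\,\Cc\,\B].
\]
For $n=2$ it has up to $28$ elements.

Operads present three difficulties that $\infty$-categories do not. A vertex can be redundant without coming from $\A$; this is what the latching objects record. An operation can have shortest presentations of different shapes (Example \ref{ex:crossing}), which is why Theorem \ref{intro:general} treats $\B$ and $\Cc$ differently. Finally, nullary operations allow arbitrarily large side branches, and these have symmetries. Our method is to write $\D(x)$ as a colimit over all $x$-trees and then to find a normal form for such trees that behaves monotonically under composition.

Here is one application. Hackney, Ozornova, Riehl, and Rovelli proved that the $\infty$-categorical pushout of ordinary categories along a Dwyer functor is an ordinary category \cite{HORR}, and \cite{HRS} extends this to all truncation levels. Definition \ref{def:Dwyer} introduces Dwyer maps of $\infty$-operads, which include Dwyer functors.

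\begin{corollary}[Corollary \ref{cor:Dwyer}]
Let $\V=\Ani$ and $t\geq0$. If $f$ is a Dwyer map and all anima of operations of $\B$ and $\Cc$ are $t$-truncated, then so are those of $\D$.
\end{corollary}

\subsection{Related work}

The closest earlier result is \cite{HRS}. The stability of fully faithful functors of $\infty$-categories under pushout is due to Martini and Wolf \cite{MW}, and Gepner and Heine study such pushouts of enriched $\infty$-categories \cite{GH}. For arbitrary pushouts of anima, path anima are computed by W\"arn's zigzag construction \cite{Warn}. Sattler gives another treatment of the fully faithful case, extracted from joint work with W\"arn on a zigzag construction for $\infty$-categories \cite{Sattler}. We make no claim of priority for the special case in which all operations are unary. For $\infty$-operads, we know of no earlier version of either formula, even for $\V=\Ani$.

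For strict pushouts, stability of full faithfulness goes back to Fritsch and Latch \cite{FL}; see \cite{Stanculescu} for enriched categories and \cite{Cav14} for operads. Describing a strict pushout of operads as a colimit over labeled trees is a known technique; see \cite[Appendix B]{Cav14}, \cite[\S A.5]{BP}, and the work of Batanin and Berger \cite{BB}. Proposition \ref{prop:trees} is its $\infty$-categorical form. Tree filtrations of pushouts along \emph{free} maps are also standard \cite{BM,Muro,HRY}. What we add is the normal form of \S\ref{sec:general}, which needs no freeness, and the finite formulas of \S\S\ref{sec:ff}--\ref{sec:latching}.

\subsection{Linear overview}

Section \ref{sec:trees} expresses $\D(x)$ as a colimit over labeled trees. Section \ref{sec:general} constructs the filtration of Theorem \ref{intro:general}, and Section \ref{sec:ff} proves Theorem \ref{intro:ff}. In Section \ref{sec:latching} we compute the latching objects. Section \ref{sec:examples} recovers the theorem of \cite{HRS}, treats Dwyer maps, and shows that Theorem \ref{intro:ff} fails for properads.

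\subsection{Notational conventions}

An \emph{operad} is a small, colored, symmetric $\V$-enriched $\infty$-operad in the sense of Chu and Haugseng \cite{CH}. When $\V$ is the $\infty$-category $\Ani$ of anima, these are the usual $\infty$-operads. A map of operads is \emph{fully faithful} if it induces equivalences on all objects of operations. We write $\varnothing$ and $\mathbf 1$ for the initial object and the unit of $\V$.

For a functor $\K\to\Uc$ and $T\in\Uc$, we abbreviate $\K\times_\Uc\Uc_{T/}$ to $\K_{T/}$, and similarly for $\K_{/T}$. The functor is \emph{cofinal} if every $\K_{T/}$ is weakly contractible. Restriction along it then preserves colimits \cite[Theorem 4.1.3.1]{HTT}. In particular, this holds if it has a left adjoint. A \emph{sieve} is a full subcategory that contains the source of every morphism whose target it contains.

\section{Pushouts as colimits over labeled trees}\label{sec:trees}

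In this section, we reduce the computation of $\D(x)$ to a question about an ordinary category of trees. We begin with the general results that we use.

\begin{recollection}\label{rec:CH}
The following facts are from \cite[\S2.4, \S3, and \S5.1]{CH}.
\begin{enumerate}
\item There is an $\infty$-category of \emph{flagged operads} with a cartesian fibration to $\Ani$, which records the anima of colors. Its cartesian morphisms are the fully faithful maps.
\item Operads form a reflective subcategory of flagged operads. The reflection inverts exactly the maps that are fully faithful and essentially surjective.
\item The fiber over a set $S$ is $\Alg_{\Op_S}(\V)$, naturally in $S$.
\end{enumerate}
Here $\Op_S$ is the ordinary operad for $S$-colored operads. Its colors are the lists $(s_1,\dots,s_n;s_0)$ in $S$. Its operations are the isomorphism classes of rooted trees with $S$-colored edges, numbered leaves and vertices, and ordered inputs at each vertex. Composition is substitution of trees into vertices.
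\end{recollection}

\begin{recollection}\label{rec:HA}
Let $q\colon Q\to O$ be a map of ordinary operads, and write $\Env$ for the symmetric monoidal envelope. Restriction of algebras in $\V$ along $q$ has a left adjoint, given by
\begin{equation}\label{eq:Kan}
(q_!E)(y)\simeq\colim_{(y_1,\dots,y_k)\in\Env(Q)_{/y}}E(y_1)\otimes\dots\otimes E(y_k).
\end{equation}
See \cite[Corollary 3.1.3.5 and Propositions 3.1.1.15 and 3.1.1.16]{HA}.

For a poset $I$, let $I^\sqcup$ be the operad with a unique operation $(i_1,\dots,i_k)\to i$ whenever all $i_j\le i$. Then $\Alg_{O\times I^\sqcup}(\V)\simeq\mathrm{Fun}(I,\Alg_O(\V))$ by \cite[Theorem 2.4.3.18]{HA}. Constant diagrams correspond to algebras restricted along the projection $\mathrm{pr}\colon O\times I^\sqcup\to O$, so $\mathrm{pr}_!$ computes colimits over $I$.
\end{recollection}

\begin{notation}\label{ntn:colors}
Choose a set $S_\A$ of colors of $\A$ representing every equivalence class. Choose sets $N_\B$ and $N_\Cc$ mapping to the colors of $\B$ and $\Cc$ and hitting every equivalence class at least twice. Put
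\[
S_\B=S_\A\sqcup N_\B,\qquad S_\Cc=S_\A\sqcup N_\Cc,\qquad S=S_\A\sqcup N_\B\sqcup N_\Cc .
\]
We regard elements of $S_\A$ as colors of $\B$ and $\Cc$ via $f$ and $g$. An element of $S$ has \emph{type} $\A$, $\B$, or $\Cc$ according to the summand of $S$ in which it lies.

A \emph{profile} is a list $x=(x_1,\dots,x_n;x_0)$ in $S$. Its entries of type $\A$ are called \emph{ports}. The lists in the introduction are the profiles without ports. For such a profile with $n=1$, we always choose representatives with $x_0\neq x_1$.

Let $I$ be the poset $\{\B>\A<\Cc\}$. Pulling back each $\X\in I$ to the set of colors $S_\X$ gives a span of flagged operads. Extending along the maps $\Op_{S_\X}\to\Op_S$ turns this into a span in $\Alg_{\Op_S}(\V)$, that is, an $(\Op_S\times I^\sqcup)$-algebra $E$. Let $q\colon Q\hookrightarrow\Op_S\times I^\sqcup$ be the full suboperad on the pairs $(y,\X)$ such that $y$ is a list in $S_\X$. For these pairs, $E(y,\X)=\X(y)$.
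\end{notation}

\begin{definition}\label{def:trees}
Let $x$ be a profile. An \emph{$x$-tree} is a finite nonplanar rooted tree with leaves numbered $1,\dots,n$ and a label $\X_v\in I$ for each vertex $v$. Vertices may have any number of inputs, including none. The leaves and the root are edges, called \emph{legs}; the root is leg number $0$. All other edges are \emph{inner}. Leg number $i$ has the type of $x_i$, and we require a leg of type $\B$ or $\Cc$ to be attached to a vertex with that label. There is no condition on ports. In particular, the tree without vertices is allowed when $x$ consists of two ports.

A morphism $\phi\colon T\to T'$ presents $T$, with its numbered leaves, as the result of substituting a tree $T_v$ for each vertex $v$ of $T'$. We call the $T_v$ the \emph{pieces} of $\phi$. If $v$ is unary, $T_v$ may have no vertices. Such a presentation is determined by the map $\phi^*$ from the edges of $T'$ to the edges of $T$. We require that all labels in $T_v$ be $\le\X_v$, and that $\phi^*$ send no inner edge to a leg of type $\B$ or $\Cc$. We write $\T(x)$ for the resulting category.
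\end{definition}

A \emph{coloring} of $T\in\T(x)$ assigns $x_i$ to leg number $i$ and an element of $S_\A$ to each inner edge. It determines a profile $x_v$ at each vertex. Colorings push forward along morphisms, so colored trees form a left fibration over $\T(x)$ with discrete fibers. Sending a colored tree to its family of vertices is a functor to $\Env(Q)$, and $E$ defines a symmetric monoidal functor $\Env(Q)\to\V$. Summing over colorings, we get a functor
\[
\Phi\colon\T(x)\to\V,\qquad \Phi(T)=\coprod_{\text{colorings}}\ \bigotimes_v\X_v(x_v).
\]

\begin{observation}\label{obs:trees}
We use the following elementary properties repeatedly.
\begin{enumerate}
\item A morphism $\phi$ induces a map on vertices, sending the vertices of $T_v$ to $v$. This map preserves the labels $\B$ and $\Cc$. If $z$ lies on the path between two vertices or legs, then $\phi(z)$ lies on the path between their images. Here and below, paths ignore the orientation of edges.
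\item Let $J$ be a set of inner edges of $T$ that does not connect a $\B$-vertex to a $\Cc$-vertex. Contract $J$ and give each new vertex the largest label that it contains. This defines a morphism $T\to T/J$. A morphism $\phi$ out of $T$ factors through $T/J$ if and only if the image of $\phi^*$ misses $J$, and the factorization is then unique.
\item Let $\T_\X(y)\subset\T(y)$ be the full subcategory of trees whose labels are all $\le\X$. Taking pieces gives an equivalence $\T(x)_{/T}\simeq\prod_v\T_{\X_v}(x_v)$, where the inner edges of $T$ become ports. Under this equivalence, $\Phi$ becomes the coproduct, over the colorings of $T$, of the functors $(T_v)\mapsto\bigotimes_v\Phi(T_v)$.
\end{enumerate}
\end{observation}

\begin{definition}\label{def:Z}
Let $\tau$ be an $x$-tree with set of inner edges $\mathrm{In}(\tau)$. For $m=([m_e])_e$ in $(\Delta^\op)^{\mathrm{In}(\tau)}$, the \emph{subdivision} $\tau[m]$ is obtained by inserting $m_e$ unary $\A$-vertices into each inner edge $e$. The edges of $\tau[m]$ over $e$ form the ordered set $[m_e]$, so $m\mapsto\tau[m]$ is a functor to $\T(x)$. We put
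\[
Z(\tau)=\colim_m\Phi(\tau[m]).
\]
This is the bar construction that computes the coend in the introduction.
\end{definition}

\begin{proposition}\label{prop:trees}
If $x$ has no ports, then $\D(x)\simeq\colim_{\T(x)}\Phi$.
\end{proposition}

\begin{proof}
By Recollection \ref{rec:CH}, the pushout of the span of flagged operads in Notation \ref{ntn:colors} has a fully faithful and essentially surjective map to $\D$. This pushout lies over $S_\B\sqcup_{S_\A}S_\Cc=S$. It is computed by pushing the span forward to the fiber over $S$ and taking the pushout there. Hence $\D(x)\simeq(\mathrm{pr}_!E)(x)$.

We claim that the counit $q_!q^*E\to E$ is an equivalence. This is clear at the colors of $Q$, since $Q$ is full. Suppose that $y$ is not a list in $S_\X$. By \eqref{eq:Kan}, both $(q_!q^*E)(y,\X)$ and $E(y,\X)$ are colimits over trees with legs $y$ in which every edge attached to a vertex has its color in $S_\X$. Such a tree has no vertices. So the counit is the identity of $\mathbf 1$ if $y=(s;s)$, and the identity of $\varnothing$ otherwise.

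Now apply \eqref{eq:Kan} to $\mathrm{pr}\circ q$. It expresses $\D(x)$ as a colimit over all labeled, $S$-colored trees with legs $x$ in which the edges at an $\X$-vertex have colors in $S_\X$. Each such tree has a vertex, by our convention for $n=1$. An inner edge with color in $N_\B$ joins two $\B$-vertices, and similarly for $N_\Cc$. Contracting all these edges gives a left adjoint to the inclusion of the trees whose inner edges have colors in $S_\A$. Indeed, edge maps preserve colors and send legs to legs, so a morphism to such a tree misses the contracted edges. The inclusion is therefore cofinal. Its source is the category of colored $x$-trees, and summing over colorings gives the claim.
\end{proof}

We conclude with a variant of the cofinality theorem.

\begin{lemma}\label{lem:gluing}
Let $\Uc_0\subset\Uc$ be a sieve, and let $j\colon\K\to\Uc$ be a functor such that $\K_{T/}$ is weakly contractible for all $T\notin\Uc_0$. Given $\Psi\colon\Uc\to\V$, put $\Psi_0(T)=\colim_{(\Uc_0)_{/T}}\Psi$. Then there is a pushout square
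\[
\begin{tikzcd}
\colim_\K\Psi_0j \ar[r] \ar[d] & \colim_{\Uc_0}\Psi \ar[d] \\
\colim_\K\Psi j \ar[r] & \colim_\Uc\Psi .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $U$ be the presheaf on $\Uc$ that is a point on $\Uc_0$ and empty elsewhere. Let $W=\colim_{k\in\K}\mathrm{Map}(-,jk)$, so that $W(T)\simeq|\K_{T/}|$. Consider the square of presheaves
\[
\begin{tikzcd}
W\times U \ar[r] \ar[d] & U \ar[d] \\
W \ar[r] & \ast .
\end{tikzcd}
\]
On $\Uc_0$ its vertical maps are equivalences, and elsewhere its horizontal maps are equivalences. So it is a pushout. Apply the colimit-preserving extension of $\Psi$ to presheaves, which sends $\mathrm{Map}(-,T)\times U$ to $\Psi_0(T)$.
\end{proof}

\section{Operations in arbitrary pushouts}\label{sec:general}

In this section, we construct the filtration of Theorem \ref{intro:general}. The profile $x$ has no ports, and $f$ and $g$ are arbitrary.

\subsection{Latching maps}

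\begin{definition}\label{def:latching}
Let $\X$ be $\B$ or $\Cc$, and let $y$ be a profile whose entries have type $\A$ or $\X$. The \emph{heart} of $T\in\T_\X(y)$ is
\begin{enumerate}
\item the convex hull of the set of $\B$-vertices, if $\X=\B$;
\item the set of $\Cc$-vertices, if $\X=\Cc$.
\end{enumerate}
We call $T$ \emph{degenerate} if its heart is empty, or if the path between some two distinct ports avoids the heart.

Morphisms send hearts into hearts, so the degenerate trees form a sieve. The \emph{latching object} $L_\X(y)$ is the colimit of $\Phi$ over this sieve. The tree with a single vertex, labeled $\X$, is terminal in $\T_\X(y)$. This gives the \emph{latching map} $L_\X(y)\to\X(y)$.
\end{definition}

The next example explains the asymmetry in this definition.

\begin{example}\label{ex:crossing}
Let $\A$ be the free operad in sets on a ternary operation $\alpha$. Form $\B$ and $\Cc$ by freely adjoining unary operations $\beta$ and $\gamma$, respectively. The operation $\beta\alpha(\beta,\gamma,\gamma)$ of $\D$ has two shortest presentations by bipartite trees:
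\[
\bigl(\beta\alpha(\beta,1,1)\bigr)\circ(1,\gamma,\gamma)
\qquad\text{and}\qquad
\beta\circ\bigl(\alpha(1,\gamma,\gamma)\bigr)\circ(\beta,1,1).
\]
Each has three vertices. We keep the first and discard the second: its $\Cc$-vertex $\alpha(1,\gamma,\gamma)$ has two ports, and the path between them meets only $\alpha$.
\end{example}

\subsection{The normal form of a tree}

\begin{definition}
Let $T\in\T(x)$. We call its $\B$-vertices and $\Cc$-vertices \emph{heavy}.
\begin{enumerate}
\item Two $\B$-vertices are \emph{linked} if the path between them contains no $\Cc$-vertex. Since $T$ is a tree, this is an equivalence relation. Its classes are the \emph{$\B$-blocks}, and their convex hulls are the \emph{cores} of $T$.
\item Two $\Cc$-vertices are \emph{linked} if the path between them meets no core. The equivalence classes are the \emph{$\Cc$-blocks}.
\end{enumerate}
The \emph{degree} of $T$ is the pair $\deg T=(b,c)$, where $b$ counts the $\B$-blocks and $c$ counts the $\Cc$-blocks. We order degrees lexicographically.
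\end{definition}

In a subdivision of a bipartite tree, each heavy vertex is a block by itself.

\begin{lemma}\label{lem:degree}
For every morphism $\phi\colon T\to T'$ we have $\deg T\le\deg T'$. Equality holds if and only if $\phi$ sends each block into a block and induces a bijection on blocks.
\end{lemma}

\begin{proof}
Write $\deg T=(b,c)$ and $\deg T'=(b',c')$. For $\B$-vertices $u,w$ of $T$, write $u\approx w$ if $\phi(u)$ and $\phi(w)$ are linked. A $\Cc$-vertex between $u$ and $w$ maps to a $\Cc$-vertex between $\phi(u)$ and $\phi(w)$. So $u\approx w$ implies that $u$ and $w$ are linked. The number of $\approx$-classes is therefore at least $b$, and it is at most $b'$. Hence $b\le b'$, with equality exactly when $\phi$ induces a bijection on $\B$-blocks.

Suppose that $b=b'$. Then $\phi$ sends cores into cores. If the path between two $\Cc$-vertices meets a core, so does the path between their images. The same counting argument now gives $c\le c'$, with equality exactly when $\phi$ induces a bijection on $\Cc$-blocks.
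\end{proof}

Thus the trees of degree $<d$ and of degree $\le d$ form sieves $\T_{<d}\subset\T_{\le d}$ in $\T(x)$. Let $\T_d$ be the full subcategory of trees of degree $d$, and let $\K_d\subset\T_d$ be the full subcategory of subdivisions of bipartite trees.

\begin{lemma}[normal form]\label{lem:normal}
The inclusion $\K_d\subset\T_d$ has a left adjoint. Moreover,
\[
\K_d\simeq\coprod_\tau\bigl((\Delta^\op)^{\mathrm{In}(\tau)}\bigr)_{h\Aut(\tau)},
\]
where $\tau$ runs over the isomorphism classes of bipartite $x$-trees of degree $d$.
\end{lemma}

\begin{proof}
Let $T\in\T_d$, and consider the convex hulls of its blocks. The hull of a $\B$-block contains no $\Cc$-vertex, and the hull of a $\Cc$-block meets no core. It follows that the hulls are pairwise disjoint, and that two hulls of the same label are never adjacent; otherwise their blocks would be linked.

Let $R$ be a connected component of the complement of the hulls. It consists of $\A$-vertices and so carries no leg. It cannot be adjacent to two hulls of the same label, as these would be linked through $R$. Since $T$ is connected and has a heavy vertex, $R$ is adjacent either to exactly one hull, or to exactly one hull of each label.

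Call an inner edge \emph{essential} if there are heavy vertices on both of its sides, but no block has vertices on both sides. By the previous paragraph, the essential edges are those that join two hulls and those on a path that crosses some $R$ from one hull to the other. Contract all inner edges that are not essential. Each hull becomes a heavy vertex, and each vertex on a path across some $R$ becomes an $\A$-vertex with exactly two edges. The result $\overline T$ is therefore a subdivision of a bipartite tree of degree $d$.

Let $\phi\colon T\to K$ be a morphism with $K\in\K_d$. Every inner edge of $K$ is essential. By Lemma \ref{lem:degree}, $\phi$ is bijective on blocks, so $\phi^*$ sends inner edges to essential edges. By Observation \ref{obs:trees}(2), $\phi$ factors uniquely through $\overline T$. This proves the first claim.

For the second, let $\phi\colon\tau[m]\to\tau'[m']$ be a morphism in $\K_d$. It is bijective on heavy vertices, so $\tau$ and $\tau'$ have equally many inner edges. An inner edge of a tree is determined by the way it splits the set of vertices in two, and $\phi^*$ preserves these splittings. So $\tau$ and $\tau'$ have the same splittings. Two vertices are adjacent exactly when a single splitting separates them, so $\phi$ induces an isomorphism $\tau\cong\tau'$. The rest of the data of $\phi^*$ is an arbitrary monotone map $[m'_e]\to[m_e]$ for each inner edge $e$.
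\end{proof}

The key point is that a change of degree can be detected one vertex at a time.

\begin{lemma}\label{lem:local}
Let $\tau$ be a bipartite $x$-tree and let $\phi\colon T\to\tau[m]$ be a morphism. Then $\deg T=\deg\tau$ if and only if $T_v$ is nondegenerate for every vertex $v$ of $\tau$.
\end{lemma}

\begin{proof}
Suppose that all these pieces are nondegenerate. Two $\B$-vertices in the same piece are linked, since that piece contains no $\Cc$-vertex. The path between $\B$-vertices in different pieces crosses the piece of some $\Cc$-vertex of $\tau$ from one port to another, so it contains a $\Cc$-vertex. Hence $\phi$ is bijective on $\B$-blocks, and the cores of $T$ are the hearts of the $\B$-pieces. In particular, $\Cc$-vertices in the same piece are linked. The path between $\Cc$-vertices in different pieces crosses a $\B$-piece from one port to another, so it meets a core. Thus $\phi$ is bijective on $\Cc$-blocks as well.

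Conversely, suppose that the degrees agree. By Lemma \ref{lem:degree}, the heavy vertices of $T_v$ form exactly one block for each vertex $v$ of $\tau$. So all hearts are nonempty, and the cores are again the hearts of the $\B$-pieces. Take two distinct ports of $T_v$. They lead to distinct neighbors $w,w'$ of $v$ in $\tau$. Choose heavy vertices in $T_w$ and $T_{w'}$; these are not linked. If $v$ is labeled $\Cc$, the path between them contains a $\Cc$-vertex. If $v$ is labeled $\B$, it meets a core. In both cases this can only happen inside $T_v$. So the path between the two ports meets the heart of $T_v$.
\end{proof}

\subsection{The filtration}

For $K\in\K_d$, put $\partial\Phi(K)=\colim_{(\T_{<d})_{/K}}\Phi$. This is a functor on $\K_d$ with a natural map to $\Phi$. For a bipartite tree $\tau$, we define
\[
\partial Z(\tau)=\colim_m\partial\Phi(\tau[m]).
\]

\begin{theorem}\label{thm:filtration}
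Put $F_d=\colim_{\T_{\le d}}\Phi$. Then $F_{(0,0)}=\varnothing$ and $\colim_dF_d\simeq\D(x)$, and the squares of Theorem \ref{intro:general} are pushouts. Moreover, the map $\partial\Phi(\tau[m])\to\Phi(\tau[m])$ is
\begin{equation}\label{eq:box}
\coprod_{\text{colorings}}\ \Bigl(\mathop{\square}_{v}\bigl(L_{\X_v}(x_v)\to\X_v(x_v)\bigr)\Bigr)\otimes\bigotimes_w\A(x_w).
\end{equation}
Here $\square$ is the pushout product, $v$ runs over the vertices of $\tau$, and $w$ runs over the inserted vertices.
\end{theorem}

\begin{proof}
Every tree has a heavy vertex, so $\T_{\le(0,0)}$ is empty. The categories $\T(x)$ and $\T_{<d}$ are increasing unions of categories of the form $\T_{\le d'}$. Hence $\colim_{\T_{<d}}\Phi\simeq\colim_{d'<d}F_{d'}$, and $\colim_dF_d\simeq\D(x)$ by Proposition \ref{prop:trees}.

Apply Lemma \ref{lem:gluing} to the sieve $\T_{<d}\subset\T_{\le d}$ and the inclusion of $\K_d$. The first part of Lemma \ref{lem:normal} verifies the hypothesis. The second part identifies the left column of the resulting pushout square with the one in Theorem \ref{intro:general}.

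It remains to prove \eqref{eq:box}. By Observation \ref{obs:trees}(3), the slice $\T(x)_{/\tau[m]}$ is a product with one factor for each vertex of $\tau[m]$. By Lemma \ref{lem:local}, the sieve $(\T_{<d})_{/\tau[m]}$ consists of the tuples in which $T_v$ is degenerate for at least one vertex $v$ of $\tau$. View sieves as subobjects of the terminal presheaf. This sieve is then the external pushout product of the sieves of degenerate trees, with no condition on the factors indexed by $w$. For each coloring, the functor whose colimit we take is the external tensor product of the functors $\Phi$ on the factors. Since $\otimes$ preserves colimits in each variable, we obtain \eqref{eq:box}.
\end{proof}

\section{Pushouts along fully faithful maps}\label{sec:ff}

In this section, we prove Theorem \ref{intro:ff} by simplifying the category of trees in three steps. Only the first step uses full faithfulness. We allow ports in the other two, because we need them again in Section \ref{sec:latching}.

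\subsection{Stability of full faithfulness}

Call a tree \emph{anchored} if every $\B$-vertex carries a leg of type $\B$, and write $\T^\an(x)\subset\T(x)$ for the full subcategory of anchored trees. For any tree $T$, let $T^\flat$ be the anchored tree obtained by changing the labels of all other $\B$-vertices to $\A$.

\begin{theorem}\label{thm:ff}
Suppose that $f$ is fully faithful. If $x$ has no ports, then $\D(x)\simeq\colim_{\T^\an(x)}\Phi$. In particular, $\bar f$ is fully faithful.
\end{theorem}

\begin{proof}
Let $T'\to T$ be a morphism with $T'$ anchored. If a $\B$-vertex $v$ of $T$ carries no leg, then $T'_v$ has only $\A$-vertices. So the morphism factors uniquely through $T^\flat\to T$. Thus $(-)^\flat$ is right adjoint to the inclusion of $\T^\an(x)$. The map $\Phi(T^\flat)\to\Phi(T)$ applies $f$ to the relabeled vertices, so it is an equivalence. Hence $\Phi$ is left Kan extended from $\T^\an(x)$, and the first claim follows from Proposition \ref{prop:trees}.

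If all entries of $x$ have type $\Cc$, then anchored trees have no $\B$-vertices. The tree with a single $\Cc$-vertex is then terminal in $\T^\an(x)$. Its structure map to the colimit is $\bar f\colon\Cc(x)\to\D(x)$, which is therefore an equivalence.
\end{proof}

\subsection{Absorbing nullary operations}\label{subsec:nullary}

\begin{notation}\label{ntn:circ}
Let $\X$ be $\A$ or $\B$, let $y=(y_1,\dots,y_k;y_0)$ be a list of colors of $\X$, and let $\underline c=(c_1,\dots,c_r)$ be a list of colors of $\Cc$. Write $\X_y=\X(y_1,\dots,y_k,-;y_0)$, a right $\A$-module.

Let $\mathcal R_\X(\underline c)$ be the category of trees with $r$ numbered leaves, all attached to $\Cc$-vertices, in which the root vertex is labeled $\X$ and all other vertices are labeled $\A$ or $\Cc$. Its morphisms are as in Definition \ref{def:trees}, with edge maps required to preserve inner edges. Define $\Phi_y\colon\mathcal R_\X(\underline c)\to\V$ in the same way as $\Phi$, using $\X_y$ at the root vertex.

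Give the root vertex height $0$. Call a tree \emph{$m$-leveled} if its other vertices are $\A$-vertices of heights $1,\dots,m$ and $\Cc$-vertices of height $m+1$. The groupoids of $m$-leveled trees form a simplicial groupoid: faces merge two adjacent levels, and degeneracies insert a level of unary $\A$-vertices. Taking the colimit of $\Phi_y$ over each groupoid gives the two-sided bar construction for the composition product. Its realization is the relative composition product
\[
(\X_y\circ_\A\Cc)(\underline c)=\bigl|(\X_y\circ\A^{\circ\bullet}\circ\Cc)(\underline c)\bigr| .
\]
We write $\X^\sharp(y)$ for its value at the empty list, and we put $\Cc^\sharp=\Cc$.
\end{notation}

If $g$ induces equivalences on nullary operations, we may replace $\Cc$ by $\A$ in the definition of $\X^\sharp(y)$. The bar construction then has an extra degeneracy, so $\X^\sharp(y)\simeq\X(y)$.

The next lemma is a form of the familiar comparison between trees and leveled trees; compare \cite{Fresse}.

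\begin{lemma}\label{lem:levels}
We have $\colim_{\mathcal R_\X(\underline c)}\Phi_y\simeq(\X_y\circ_\A\Cc)(\underline c)$.
\end{lemma}

\begin{proof}
Let $\mathcal L\to\Delta^\op$ be the left fibration classified by the simplicial groupoid of leveled trees. We show that $\mathcal L\to\mathcal R_\X(\underline c)$ is cofinal.

For a tree $T$, consider the poset of connected sets of vertices that contain the root vertex and no $\Cc$-vertex. A morphism from $T$ to an $m$-leveled tree gives a chain $H_0\subset\dots\subset H_m$ in this poset, where $H_i$ consists of the vertices sent to height $\le i$. Conversely, each chain arises from a leveled tree under $T$ that is unique up to unique isomorphism: its vertices of height $i+1$ correspond to the inner edges leaving $H_i$. So $\mathcal L_{T/}\to\Delta^\op$ is classified by the nerve of this poset. The poset has a least element, so $\mathcal L_{T/}$ is weakly contractible.
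\end{proof}

Call an inner edge \emph{dead} if no leaf lies above it, and call a tree \emph{open} if it has no dead edges. Write $\T^\circ(x)\subset\T^\an(x)$ for the full subcategory of open anchored trees. Deleting all dead edges and the vertices above them gives the \emph{spine} $\spine(T)$ of $T$.

Edge maps preserve the set of leaves above an edge. So unless $x$ consists of a single port, $\phi^*(e)$ is dead if and only if $e$ is, and we get a functor $\spine\colon\T^\an(x)\to\T^\circ(x)$.

\begin{lemma}\label{lem:spine}
Suppose that $x$ does not consist of a single port. The left Kan extension $\Phi^\sharp$ of $\Phi$ along $\spine$ is given by
\[
\Phi^\sharp(T)\simeq\coprod_{\text{colorings}}\ \bigotimes_v\X_v^\sharp(x_v).
\]
\end{lemma}

\begin{proof}
Let $\psi\colon\spine(T)\to T'$ be a morphism of open trees. Form $\psi_!T$ by attaching to each vertex $v$ of $T'$ all the dead branches of $T$ that start in the piece $\spine(T)_v$. There is a morphism $T\to\psi_!T$ over $\psi$ that is the identity on dead edges. Suppose that the spine of a morphism $\phi\colon T\to T''$ factors as $\chi\psi$. Then $\phi$ factors through $\psi_!T$ in a unique way over $\chi$: use $\phi^*$ on dead edges and $\chi^*$ on the others. So $\spine$ is a cocartesian fibration, and $\Phi^\sharp$ is computed by taking colimits over its fibers.

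Dead branches of anchored trees contain no $\B$-vertices. So the fiber over an open tree is the product over its vertices $v$ of the categories $\mathcal R_{\X_v}$ for the empty list, where $\mathcal R_\Cc$ is defined in the same way as $\mathcal R_\A$ and $\mathcal R_\B$. On this product, $\Phi$ is a coproduct of external tensor products, indexed by the colorings of the open tree. If $\X_v=\Cc$, the factor has a terminal object and contributes $\Cc(x_v)$. Otherwise it contributes $\X_v^\sharp(x_v)$ by Lemma \ref{lem:levels}.
\end{proof}

For an open anchored tree $\sigma$, we define $Z^\sharp(\sigma)=\colim_m\Phi^\sharp(\sigma[m])$. If $g$ induces equivalences on nullary operations, the unit $\Phi\to\Phi^\sharp$ is an equivalence on open trees, and so $Z^\sharp(\sigma)\simeq Z(\sigma)$.

\subsection{Reduced trees}

An open anchored tree is \emph{reduced} if it has no unary $\A$-vertex and no two adjacent $\Cc$-vertices.

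\begin{proposition}\label{prop:reduced}
Suppose that $x$ has at least three entries, or has an entry of type $\B$ or $\Cc$.
\begin{enumerate}
\item The full subcategory of reduced $x$-trees is equivalent to a finite poset $P(x)$.
\item Erasing the unary $\A$-vertices, and then contracting all edges between $\Cc$-vertices, defines a functor $\pi\colon\T^\circ(x)\to P(x)$.
\item For every functor $\Psi\colon\T^\circ(x)\to\V$, we have $(\pi_!\Psi)(\sigma)\simeq\colim_m\Psi(\sigma[m])$.
\end{enumerate}
\end{proposition}

\begin{proof}
In an open tree, the edges with a given set of leaves above them form a chain joined by unary vertices. We call such a chain a \emph{strand}. A \emph{segment} is a maximal chain of edges joined by unary $\A$-vertices. A leg of type $\B$ or $\Cc$ is a segment by itself.

In a reduced tree, a unary vertex between two inner edges is labeled $\Cc$, so each strand has at most two inner edges. The number of strands is bounded in terms of $n$. Hence there are only finitely many reduced trees up to isomorphism.

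\emph{Step 1: morphisms to subdivisions.} Let $T\in\T^\circ(x)$, let $\sigma$ be reduced, and let $\phi\colon T\to\sigma[m]$ be a morphism. Since $T$ is open, the piece of a unary vertex is linear. So the edges over an inner edge $e$ of $\sigma$ are all sent to a single segment $G_e$ of $T$.

We claim that $G_e$ does not depend on $m$ or $\phi$. Choose an endpoint $u$ of $e$ that is not labeled $\Cc$. The piece $T_u$ has no $\Cc$-vertices, and each of its $\B$-vertices carries a leg of type $\B$. There are two cases.
\begin{itemize}
\item The vertex $u$ has at least two inputs. Then the strand of $T$ corresponding to $e$ ends at a vertex of $T_u$ with at least two inputs. The unary vertices of $T_u$ on this strand carry no leg of type $\B$, so they are $\A$-vertices. Hence $G_e$ is the segment at this end of the strand.
\item The vertex $u$ is unary. Then it carries a leg of type $\B$. The piece $T_u$ consists of the vertex $w$ of $T$ that carries this leg, followed by a chain of $\A$-vertices. Hence $G_e$ is the segment containing the other edge of $w$.
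\end{itemize}
This proves the claim.

Now suppose that some morphism $T\to\sigma$ exists. Moving the images of edges monotonically within their segments only moves unary $\A$-vertices from one piece to another, so it again gives a morphism. Therefore, to give a morphism $T\to\sigma[m]$ is to give, for each segment $G$, a monotone map to $G$ from the ordinal sum of those $[m_e]$ with $G_e=G$. Each of these ordinal sums has at most two terms.

If $T$ is reduced, its segments are single edges, so there is at most one morphism $T\to\sigma$. This proves (1).

\emph{Step 2: the functor $\pi$.} Let $T_1$ be obtained from $T$ by erasing the unary $\A$-vertices. It has a vertex, by our assumption on $x$. So there are morphisms $T\to T_1\to T$, which absorb the erased vertices into their neighbors and then reinsert them.

Let $\phi\colon T_1\to\sigma$ be a morphism with $\sigma$ reduced, and let $e$ and $u$ be as in Step 1. The piece of $u$ has a vertex, so $\phi^*(e)$ has an endpoint that is not labeled $\Cc$. By Observation \ref{obs:trees}(2), $\phi$ factors through $\pi(T)$. We conclude that $T$ admits a morphism to $\sigma$ if and only if $\pi(T)\le\sigma$. This implies (2).

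\emph{Step 3: cofinality.} For (3), we show that $m\mapsto\sigma[m]$ is a cofinal functor to the full subcategory of trees $T$ with $\pi(T)\le\sigma$. By Step 1, the opposite of the comma category under $T$ is a finite product of categories of two kinds. The first is $\Delta_{/G}$, which has a terminal object. The second is the category of triples $([p],[p'],[p]\star[p']\to G)$. Restricting to $[p]$ is a cartesian fibration from this category to $\Delta_{/G}$. Its fiber over $\alpha\colon[p]\to G$ is $\Delta_{/G_{\geq\alpha(p)}}$, which also has a terminal object. So all factors are weakly contractible.
\end{proof}

\begin{theorem}\label{thm:finite}
If $f$ is fully faithful and $x$ has no ports, then $Z^\sharp$ extends to a functor on $P(x)$, and $\D(x)\simeq\colim_{P(x)}Z^\sharp$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:spine} and Proposition \ref{prop:reduced}, the left Kan extension of $\Phi$ along the functor $\pi\circ\spine\colon\T^\an(x)\to P(x)$ has the values $Z^\sharp(\sigma)$. Left Kan extension does not change the colimit, which is $\D(x)$ by Theorem \ref{thm:ff}.
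\end{proof}

\section{Computing the latching objects}\label{sec:latching}

We now complete the proof of Theorem \ref{intro:general} by giving finite formulas for the latching objects. The maps $f$ and $g$ are again arbitrary.

\begin{notation}
Let $y$ be a profile whose entries have type $\A$ or $\B$. A \emph{nest} is a nonempty family $N$ of sets of ports of $y$, each with at least two elements, any two of which are nested or disjoint. Nests form a finite poset under reverse inclusion.

A nest determines a $y$-tree $\sigma_N$. It has one $\B$-vertex, which carries all legs of type $\B$, and its other vertices are labeled $\A$. It has one inner edge for each $J\in N$, and this edge separates exactly the ports in $J$ from the $\B$-vertex. Contracting edges makes $Z(\sigma_N)$ and $Z(\sigma_N^\flat)$ functorial in $N$.
\end{notation}

\begin{proposition}\label{prop:LB}
If $y$ has an entry of type $\B$, then $L_\B(y)\simeq\colim_NZ(\sigma_N)$. Otherwise there is a pushout square
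\[
\begin{tikzcd}
\colim_NZ(\sigma_N^\flat) \ar[r] \ar[d] & \A(y) \ar[d] \\
\colim_NZ(\sigma_N) \ar[r] & L_\B(y),
\end{tikzcd}
\]
in which the top map is composition in $\A$ and the left map is induced by $f$.
\end{proposition}

\begin{proof}
Let $\Uc$ be the category of degenerate trees in $\T_\B(y)$, and let $\Uc_0$ be the sieve of trees without $\B$-vertices. Let $\K$ be the category of pairs $(N,m)$ with $m\in(\Delta^\op)^N$. A morphism $(N,m)\to(N',m')$ consists of an inclusion $N'\subset N$ and monotone maps $[m'_J]\to[m_J]$ for $J\in N'$. Define $j\colon\K\to\Uc$ by $j(N,m)=\sigma_N[m]$.

Let $T\in\Uc\setminus\Uc_0$. Call an inner edge \emph{exposed} if one of its sides contains at least two ports and no $\B$-vertex. There is an exposed edge: some path between two ports avoids the heart, and we can take the edge that leaves the heart in the direction of this path. The sets of ports cut off by exposed edges form a nest $N$. Contracting all other inner edges gives a morphism $T\to\sigma_N[m]$.

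The edge map of any morphism $T\to\sigma_{N'}[m']$ sends the edges over $J\in N'$ to exposed edges that cut off $J$. So this morphism factors through $\sigma_N[m]$ by a unique morphism of $\K$. Thus $\K_{T/}$ has an initial object, and Lemma \ref{lem:gluing} applies.

If $y$ has an entry of type $\B$, then $\Uc_0$ is empty and we get the first formula. Otherwise, the tree with a single $\A$-vertex is terminal in $\Uc_0$, and $T^\flat$ is terminal in $(\Uc_0)_{/T}$. This gives the pushout square.
\end{proof}

\begin{proposition}\label{prop:LC}
Let $y$ be a profile whose entries have type $\A$ or $\Cc$.
\begin{enumerate}
\item If $y$ consists of one port, then $L_\Cc(y)\simeq\A(y)$.
\item If $y$ consists of two ports, then $L_\Cc(y)\simeq\A^\sharp(y)$.
\item In all other cases, $L_\Cc(y)\simeq\colim_\sigma Z^\sharp(\sigma)$. Here $\sigma$ runs over the elements of $P(y)$ in which some two distinct ports are joined by a path without $\Cc$-vertices.
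\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), the degenerate trees are those with only $\A$-vertices, and the one with a single vertex is terminal.

In the other cases, $y$ has two ports or an entry of type $\Cc$. So a tree $T$ in $\T_\Cc(y)=\T^\an(y)$ is degenerate exactly when two ports are joined by a path without $\Cc$-vertices. This depends only on $\spine(T)$. By Lemma \ref{lem:spine}, $L_\Cc(y)$ is the colimit of $\Phi^\sharp$ over the sieve of degenerate open trees. In case (2), the tree with a single $\A$-vertex is terminal in this sieve. In case (3), the sieve is the preimage under $\pi$ of the stated subset of $P(y)$. This subset is closed downward, so Proposition \ref{prop:reduced} gives the formula.
\end{proof}

\begin{corollary}\label{cor:stops}
Suppose that $f$ is fully faithful. If a bipartite tree $\tau$ has a $\B$-vertex without legs, then $\partial Z(\tau)\to Z(\tau)$ is an equivalence. In particular, only the degrees $(b,c)$ with $b\le k$ contribute to $\D(x)$, where $k$ is the number of entries of type $\B$.
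\end{corollary}

\begin{proof}
If $y$ consists of ports, the left map in Proposition \ref{prop:LB} is an equivalence. So $\A(y)\to L_\B(y)$ is an equivalence, and hence so is the latching map. A pushout product with an equivalence is an equivalence, so the claim follows from \eqref{eq:box}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Amalgamation over an \texorpdfstring{$\infty$}{infinity}-category}

We identify $\V$-enriched $\infty$-categories with the operads whose objects of non-unary operations are all initial.

\begin{example}\label{ex:unary}
Suppose that $\A$ is an enriched $\infty$-category, while $\B$ and $\Cc$ are arbitrary operads. Then $\A^\sharp=\A$. Each tree $\sigma_N$, and each tree in Proposition \ref{prop:LC}(3), has an $\A$-vertex with at least two inputs. So for $\X=\B$ and $\X=\Cc$ alike,
\[
L_\X(y)\simeq\begin{cases}\A(y)&\text{if $y$ consists of two ports,}\\ \varnothing&\text{otherwise.}\end{cases}
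\]
Thus $\partial Z(\tau)$ is the colimit of the punctured cube obtained by changing the labels of the unary vertices without legs to $\A$.

If $\V=\Ani$ and all three operads are anima, only linear trees contribute. Then $Z(\tau)$ is an anima of zigzags, and $\partial Z(\tau)$ is the fiberwise join of the ways in which a zigzag can backtrack. These are the cells of W\"arn's construction \cite{Warn}.
\end{example}

\begin{corollary}\label{cor:HRS}
Suppose that $\A$, $\B$, and $\Cc$ are enriched $\infty$-categories and that $f$ is fully faithful. Then $\D$ is an enriched $\infty$-category, $\bar f$ is fully faithful, and
\[
\D(b;c)\simeq\int^a\B(b;fa)\otimes\Cc(ga;c),\qquad
\D(c;b)\simeq\int^a\Cc(c;ga)\otimes\B(fa;b).
\]
Moreover, there are pushout squares
\[
\begin{tikzcd}
\int^a\B(b_0;fa)\otimes\B(fa;b_1) \ar[r] \ar[d] & \B(b_0;b_1) \ar[d] \\
\int^{a,a'}\B(b_0;fa)\otimes\Cc(ga;ga')\otimes\B(fa';b_1) \ar[r] & \D(b_0;b_1),
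\end{tikzcd}
\]
in which the horizontal maps are composition and the left map is induced by $g$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:filtration}. By Example \ref{ex:unary}, only linear trees contribute. By Corollary \ref{cor:stops}, we may discard those with a $\B$-vertex in the interior. This leaves $[\Cc]$, $[\B\,\Cc]$, $[\Cc\,\B]$, $[\B]$, and $[\B\,\Cc\,\B]$. For the first four, $\partial Z=\varnothing$. For the last, $\partial Z$ is obtained from $Z$ by replacing $\Cc(ga;ga')$ with $\A(a;a')$. This gives the upper left corner of the square.
\end{proof}

For $\V=\Ani$, these coends are the realizations of the fiber products of slices in \cite[Theorem 0.1]{HRS}, so we recover that theorem.

\subsection{Binary operations}

\begin{example}
Let $x=(x_1,x_2;x_0)$ have $k$ entries of type $\B$ and $3-k$ entries of type $\Cc$. Then $P(x)$ has $3^k+1$ elements. Indeed, a reduced tree has a unique binary vertex $v$. There is exactly one reduced tree in which $v$ is labeled $\Cc$. In the others, each leg of type $\Cc$ reaches $v$ through a unary $\Cc$-vertex. Each leg of type $\B$ reaches $v$ directly, through $[\B]$, or through $[\B\,\Cc]$. These choices determine the label of $v$.

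For instance, suppose that $f$ is fully faithful and that there are no nullary operations. Suppressing $f$ and $g$, we find that $\D(b,c_1;c_0)$ is the pushout of
\[
\begin{tikzcd}[row sep=small]
\int^{a}\Cc(a,c_1;c_0)\otimes\B(b;a) \\
\int^{a,a_0,a_1}\Cc(a_0;c_0)\otimes\A(a,a_1;a_0)\otimes\B(b;a)\otimes\Cc(c_1;a_1) \ar[u] \ar[d] \\
\int^{a_0,a_1}\Cc(a_0;c_0)\otimes\B(b,a_1;a_0)\otimes\Cc(c_1;a_1).
\end{tikzcd}
\]
\end{example}

\subsection{Sieves and Dwyer maps}

Suppose that $f$ is fully faithful. Call a color of $\B$ \emph{new} if it is not in the essential image of $f$. Every color of $\D$ comes from a new color or from $\Cc$. We call $f$ a \emph{sieve inclusion} if $\B(b_1,\dots,b_n;fa)=\varnothing$ whenever some $b_i$ is new.

\begin{proposition}\label{prop:sieve}
Suppose that $f$ is a sieve inclusion. Let $y=(b_1,\dots,b_k;b_0)$ be a list of new colors and let $\underline c$ be a list of colors of $\Cc$. Then
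\[
\D(b_1,\dots,b_k,\underline c;b_0)\simeq(\B_y\circ_\A\Cc)(\underline c).
\]
If $k>0$, then $\D(b_1,\dots,b_k,\underline c;c_0)=\varnothing$ for every color $c_0$ of $\Cc$.
\end{proposition}

\begin{proof}
We use Theorem \ref{thm:ff}. If a leaf of type $\B$ is attached to a vertex of $T$ other than the root vertex, then $\Phi(T)=\varnothing$. This proves the second claim. For the first, the remaining anchored trees form the category $\mathcal R_\B(\underline c)$. No morphism leads out of this subcategory, so $\Phi$ is left Kan extended from it. Now apply Lemma \ref{lem:levels}.
\end{proof}

Now let $\V=\Ani$. For a list $\underline a=(a_1,\dots,a_s)$ of colors of $\A$, the free right $\A$-module on one generator at $\underline a$ is
\[
\A^{\underline a}(a'_1,\dots,a'_r)=\coprod_{u\colon\{1,\dots,r\}\to\{1,\dots,s\}}\ \prod_{j=1}^s\A\bigl((a'_i)_{u(i)=j};a_j\bigr).
\]

\begin{definition}\label{def:Dwyer}
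A sieve inclusion $f$ is a \emph{Dwyer map} if for every list $y=(b_1,\dots,b_k;b_0)$ of new colors, with $k\geq0$, the right $\A$-module $\B_y$ has the form $\coprod_iK_i\times\A^{\underline a_i}$ for some anima $K_i$ and lists $\underline a_i$.
\end{definition}

A Dwyer functor of $\infty$-categories, as defined in \cite[\S5.2]{HRS}, is a Dwyer map. For $k=0$ the module $\B_y$ is empty or representable, for $k=1$ it is concentrated at the empty list, and for $k\geq2$ it is empty. Another example is the inclusion of the associative operad into the operad for an algebra together with a left module.

\begin{corollary}\label{cor:Dwyer}
Let $t\geq0$. If $f$ is a Dwyer map and all anima of operations of $\B$ and $\Cc$ are $t$-truncated, then so are those of $\D$. In particular, the $\infty$-operadic pushout of ordinary operads along a Dwyer map is an ordinary operad.
\end{corollary}

\begin{proof}
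By Theorem \ref{thm:ff} and Proposition \ref{prop:sieve}, it suffices to consider $\B_y\circ_\A\Cc$. The bar construction of a free module has an extra degeneracy, so
\[
(\B_y\circ_\A\Cc)(\underline c)\simeq\coprod_iK_i\times\Cc^{g(\underline a_i)}(\underline c).
\]
Each $K_i$ is a retract of the summand $K_i\times\A^{\underline a_i}(\underline a_i)$ of $\B_y(\underline a_i)$, so it is $t$-truncated. For $t\geq 0$, products and coproducts of $t$-truncated anima are $t$-truncated.
\end{proof}

\subsection{Properads}

Our arguments use that every connected subgraph of a tree can be contracted. Directed acyclic graphs lack this property, and for properads even the first assertion of Theorem \ref{intro:ff} fails.

\begin{example}
Work with properads in sets. Let $\B$ have colors $a$ and $b$, and let it be free on operations $\beta_1\colon(a)\to(a,b)$ and $\beta_2\colon(a,b)\to(a)$. Let $\A\subset\B$ be the full subproperad on $a$, and form $\Cc$ by freely adjoining an operation $\gamma\colon(a)\to(a)$ to $\A$. The pushout $\D$ is free on $\beta_1$, $\beta_2$, and $\gamma$.

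The operation $\beta_2\circ(\gamma\otimes\mathrm{id}_b)\circ\beta_1\colon(a)\to(a)$ is not in the image of $\Cc$. In a presentation of it by $\gamma$ and operations of $\A$, the edge of color $b$ would force $\beta_1$ and $\beta_2$ into the same $\A$-vertex. This vertex and $\gamma$ would form a directed cycle. So $\bar f$ is not fully faithful. For a positive result on pushouts of props along fully faithful maps of \emph{operads}, see \cite[Theorem 7.1]{Cav15}.
\end{example}

\end{document}
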